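\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{On the Betti numbers of random complexes over stationary point processes: a short proof without Palm measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yogeshwaran and Adler determined the growth of the expected Betti numbers of \v{C}ech and Vietoris--Rips complexes over a stationary point process, in the sparse and thermodynamic regimes. We give a short, self-contained proof, which also yields their thresholds for the appearance of homology. The usual approach computes the asymptotics of component counts, and for dependent points this calls for Palm void probabilities. We avoid that computation. In the sparse regime we compare the Betti number directly with the number of all minimal spheres, isolated or not. The remaining lower bounds come from repeating a single local event, which is a difference of two increasing events. One argument covers both complexes, under weaker assumptions than the original ones.
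\end{abstract}

\section{Introduction}

The Betti numbers of complexes built over independent random points were studied by Kahle \cite{K11} and by Kahle and Meckes \cite{KM}, starting from Penrose's theory of random geometric graphs \cite{P}. Yogeshwaran and Adler \cite{YA} passed from independent points to a general stationary point process, and found that repulsion between the points can change the rate at which homology grows. The purpose of this paper is to prove their growth theorems by more elementary means.

We begin with the two complexes involved. Write $B_x(r)$ for the closed ball in $\R^d$ with centre $x$ and radius $r$.

\begin{definition}[\v{C}ech and Vietoris--Rips complexes]
Let $X\subset\R^d$ be locally finite and $r>0$. A nonempty finite set $\sigma\subset X$ is a face of the \v{C}ech complex $C(X,r)$ if $\bigcap_{x\in\sigma}B_x(r/2)\ne\varnothing$. It is a face of the Vietoris--Rips complex $R(X,r)$ if its diameter is at most $r$.
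\end{definition}

The two complexes have the same underlying graph, and we call $X$ \emph{connected at radius $r$} if this graph is connected. The complex $R(X,r)$ is a \emph{clique complex}: its faces are the cliques of its graph.

\subsection{Some notation}

Throughout, $K$ stands for either $C$ or $R$, the degree $k\ge0$ is fixed, and $\beta_k$ is the $k$th Betti number over a fixed field. The complex $\Sigma$, which we call the \emph{minimal sphere} when $k\ge1$, and its number of vertices $p$ are given by the following table.
\begin{center}
\begin{tabular}{lll}
 & $\Sigma$ & $p$\\ \hline
$k=0$ & a single vertex & $1$\\
$k\ge1$, $K=C$ & the boundary of the $(k+1)$-dimensional simplex & $k+2$\\
$k\ge1$, $K=R$ & the boundary of the $(k+1)$-dimensional cross-polytope & $2k+2$
\end{tabular}
\end{center}
In the last case, $\Sigma$ is the clique complex on $2k+2$ vertices in which each vertex has exactly one non-neighbour. In every case $\Sigma$ is connected, $\beta_k(\Sigma)=1$ and $p\ge k+1$.

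For a stationary point process $\Phi$ and radii $r_n>0$, put
\[
W_n=[-n^{1/d}/2,\,n^{1/d}/2]^d,\qquad \Phi_n=\Phi\cap W_n,\qquad b_n=\beta_k(K(\Phi_n,r_n)).
\]
We write $|\cdot|$ for volume or cardinality, $\simeq$ for isomorphism of complexes, and w.h.p.\ for ``with probability tending to one''.

\subsection{The results in brief}

The precise assumptions are given in Section~\ref{sec:betti}. The first two items below are the main results of \cite{YA} on Betti numbers, Theorems 4.1 and 4.2 there.

\medskip\noindent
I. \textsc{Sparse regime}: $r_n\to0$. If the $p$th joint intensity has size $f(r)$ on configurations of scale $r$, then $\E b_n/(nr_n^{d(p-1)}f(r_n))$ converges to an explicit constant.

\medskip\noindent
II. \textsc{Thermodynamic regime}: $r_n\to s\in(0,\infty)$. If $K(\Phi,s)$ can have a finite component with $\beta_k\neq0$, then $\E b_n=\Theta(n)$.

\medskip\noindent
III. \textsc{Appearance of homology}. For negatively associated processes, homology of degree $k\geq1$ appears when $nr_n^{d(p-1)}f(r_n)$ passes from small to large values, and it remains present for bounded radii. This is the appearance threshold of \cite[Theorems 4.4 and 4.5]{YA}.

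\medskip
We do not revisit the results of \cite{YA} on unbounded radii or on Morse critical points.

\subsection{Comparison with earlier proofs}

The proofs in \cite{K11,KM,YA} place the Betti number between the number of \emph{components} isomorphic to $\Sigma$ and that number plus an error. The most economical version that we know is Owada's \cite[Lemma 4.1]{O}, written for i.i.d.\ points, in which the error is a multiple of the number of connected $(p+1)$-point sets; see also \cite{BP}. In each of these proofs one must then find the asymptotics of the component count.

For dependent points, that second step is most of the work. In \cite{YA} it uses Palm intensities in the sparse regime, and limits of Palm void probabilities with boundary corrections in the thermodynamic regime (Theorems 3.1, 3.4, 3.8 and 3.9 there). The thresholds further need a correlation inequality for Palm measures and two variance expansions (Lemma 2.2 and Theorems 3.5--3.7). Later work proves that the thermodynamic limit exists \cite{YSA,HST}. For its positivity, \cite{YSA} refers back to \cite{YA}, while \cite{HST} imposes conditions on local densities.

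Two short lemmas let us omit the second step altogether. Lemma~\ref{lem:compare} compares $\beta_k$ with the number of \emph{all} induced copies of $\Sigma$, whose mean is a single integral of a joint intensity. Its proof uses Kahle's idea of enlarging a face to a connected set, with the error counted as in \cite{O}. The change is small: the same count bounds both sides of the comparison, so isolation never has to be tested.

Lemma~\ref{lem:trap} replaces the Palm void probabilities and both variance expansions. Packing a window with copies of a stable local event is the barrier method of Nazarov and Sodin \cite{NS}; for related uses of stable configurations in geometric complexes, see \cite{ALL,BP,HST}. Controlling covariances through monotone functions goes back to Newman \cite{N}, and is developed for point processes in \cite{PDL}. What we add is the choice of an event that depends on finitely many point counts and is a difference of two increasing events. The definition of negative association then applies directly, in both regimes.

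Section~\ref{sec:pp} collects what we need about point processes. Section~\ref{sec:counts} contains the two lemmas just described, and Section~\ref{sec:betti} states and proves the theorems. No result from the papers cited above is assumed in the proofs.

\section{Point processes}\label{sec:pp}

\subsection{Joint intensities and negative association}

As in \cite{YA}, $\Phi$ is a simple stationary point process on $\R^d$ of unit intensity whose joint intensities exist. These are locally integrable functions $\rho^{(m)}$ such that, for measurable $h\ge0$,
\begin{equation}\label{eq:campbell}
\E\sum_{x_1,\dots,x_m\in\Phi\text{ distinct}}h(x_1,\dots,x_m)=\int h(\x)\rho^{(m)}(\x)\,d\x .
\end{equation}
By stationarity we take them to be translation invariant. Thus $\rho^{(m)}(\x)=\rho^{(m)}(\bar\x)$, where $\bar\x=(0,x_2-x_1,\dots,x_m-x_1)$. Put
\[
\Lambda_m=\{0\}\times B_0(m)^{m-1},
\]
with the measure $d\y=dy_2\cdots dy_m$; the set $\Lambda_1$ is a point of mass one. If $\x$ is connected at radius $1$, or has diameter at most $m$, then $\bar\x\in\Lambda_m$.

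The process is \emph{negatively associated} if
\[
\operatorname{Cov}\bigl(u(\Phi(E_1),\dots,\Phi(E_i)),\,v(\Phi(F_1),\dots,\Phi(F_j))\bigr)\le0
\]
whenever $u,v$ are bounded, continuous and increasing, and the sets are bounded Borel sets with $E_1\cup\dots\cup E_i$ disjoint from $F_1\cup\dots\cup F_j$. This property is needed only for the thresholds.

\subsection{Two elementary lemmas}

The first lemma is the usual change of variables for subgraph counts (cf.\ \cite[Chapter 3]{P}), written as an identity.

\begin{lemma}\label{lem:mean}
Let $h:(\R^d)^m\to\{0,1\}$ be measurable, symmetric and translation invariant, and suppose that $h$ vanishes on tuples that are not connected at radius $1$. Then
\[
\E\sum_{Y\subset\Phi_n,\ |Y|=m}h(Y/r)=\frac{nr^{d(m-1)}}{m!}\int_{\Lambda_m}h(\y)\,\rho^{(m)}(r\y)\,w_n(r\y)\,d\y,
\]
where $(1-2mrn^{-1/d})_+^d\le w_n(r\y)\le1$.
\end{lemma}

\begin{proof}
In \eqref{eq:campbell}, substitute $x_i=x_1+ry_i$ and integrate out $x_1$. This gives the formula with $w_n(r\y)=n^{-1}|\bigcap_i(W_n-ry_i)|$. The bounds follow from $\|y_i\|\le m$.
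\end{proof}

Call a tuple $\x$ of distinct points \emph{stable at $s>0$} if $K(\x',r)\simeq K(\x,s)$ for all $(\x',r)$ in some neighbourhood of $(\x,s)$.

\begin{lemma}\label{lem:stable}
Fix $s>0$. Lebesgue-almost every tuple is stable at $s$. Almost surely, so is every finite subset of $\Phi$.
\end{lemma}

\begin{proof}
A set $\sigma$ is a face at radius $r$ exactly when $\tau(\sigma)\le r$, where $\tau(\sigma)$ is the diameter of $\sigma$ if $K=R$, and the diameter of its smallest enclosing ball if $K=C$. Since $\tau$ is continuous, a tuple of distinct points is stable unless one of its subtuples has $\tau=s$. Since $\tau(t\x)=t\tau(\x)$ for $t>0$, the set $\{\tau=s\}\subset(\R^d)^j$ meets each ray from the origin at most once, and so is null. The second claim now follows from \eqref{eq:campbell}.
\end{proof}

\section{Subcomplex counts and traps}\label{sec:counts}

\subsection{Topological preliminaries}

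We need to know the homology of complexes with at most $p$ vertices. For clique complexes the answer is due to Kahle \cite{K09}, and we include a short form of his argument by links.

\begin{lemma}\label{lem:minimal}
If $|X|\le p$, then $\beta_k(K(X,r))=\one[K(X,r)\simeq\Sigma]$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. A nonzero $k$-cycle on at most $k+2$ vertices is a cycle of the full $(k+1)$-simplex, and hence a multiple of its boundary. So a complex on at most $k+2$ vertices has $\beta_k\ne0$ exactly when it consists of all the proper faces of that simplex. This settles the case $K=C$.

For $K=R$ we show, by induction on $j\ge0$, that a clique complex $\Delta$ with reduced homology $\tilde H_j(\Delta)\ne0$ has at least $2j+2$ vertices, and that in case of equality each vertex has exactly one non-neighbour. This is clear for $j=0$. For $j\ge1$, take a minimal induced subcomplex $\Delta'$ with $\tilde H_j(\Delta')\ne0$, and any vertex $v$ of $\Delta'$. The Mayer--Vietoris sequence for $\Delta'-v$ and the star of $v$ in $\Delta'$ gives an exact sequence
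\[
0=\tilde H_j(\Delta'-v)\longrightarrow\tilde H_j(\Delta')\longrightarrow\tilde H_{j-1}(\operatorname{link}v).
\]
The link is the clique complex on the neighbours of $v$ in $\Delta'$, so by induction there are at least $2j$ of them. Also $v$ has a non-neighbour in $\Delta'$, since otherwise $\Delta'$ would be a cone. Hence $\Delta'$ has at least $2j+2$ vertices. If $\Delta$ has exactly that many, then $\Delta'=\Delta$ and the non-neighbour of each $v$ is unique.
\end{proof}

\subsection{Counting all minimal spheres}

For a finite set $X$ and a radius $r$, let $S$ be the number of $p$-point sets $Y\subset X$ with $K(Y,r)\simeq\Sigma$. Let $T$ be the number of $(p+1)$-point subsets of $X$ that are connected at radius $r$. In neither count is there any condition on the points outside the subset.

\begin{lemma}\label{lem:compare}
We have $|\beta_k(K(X,r))-S|\le2^{p+1}T$.
\end{lemma}

\begin{proof}
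All three quantities add over components, so assume that $X$ is connected. If $|X|\le p$, then $\beta_k=S$ by Lemma~\ref{lem:minimal}. If $|X|>p$, every connected subset with at most $p$ points can be enlarged, one neighbour at a time, to a connected subset with $p+1$ points. There are therefore at most $2^{p+1}T$ connected subsets with at most $p$ points. They include the sets counted by $S$, and they include the $k$-faces, whose number is at least $\beta_k$. So $\beta_k$ and $S$ both lie in $[0,2^{p+1}T]$.
\end{proof}

\subsection{Traps}

Next we describe a local event that produces homology whatever happens elsewhere.

\begin{definition}
A \emph{trap at radius $r$} consists of disjoint open balls $U_1,\dots,U_m$ and a bounded Borel set $D$ such that
\begin{enumerate}
\item[(a)] $B_x(r)\subset D$ for every $x\in U_1\cup\dots\cup U_m$;
\item[(b)] $\beta_k(K(\x,r))\ge1$ for every $\x\in U_1\times\dots\times U_m$.
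\end{enumerate}
With a trap we associate the increasing events
\[
A^+=\{\Phi(U_i)\ge1\text{ for all }i\},\qquad A^-=A^+\cap\{\Phi(D)>m\}.
\]
The trap is \emph{sprung} if $A^+\setminus A^-$ occurs, that is, if each $U_i$ holds exactly one point and $D$ holds no others. We put $q=\P(A^+\setminus A^-)$ and $q^+=\P(A^+)$.
\end{definition}

\begin{lemma}\label{lem:trap}
Take a trap at radius $r_n$ with $q>0$, and suppose that $W_n$ contains $M\geq1$ disjoint translates of $D$. Then $\E b_n\ge Mq$. If $\Phi$ is negatively associated, then also
\[
\P\{b_n<Mq/2\}\le\frac{16\,q^+}{Mq^2}.
\]
\end{lemma}

\begin{proof}
Let $N^\pm$ be the number of the $M$ translated traps for which $A^\pm$ occurs. By (a), the points in a sprung trap span a union of components of $K(\Phi_n,r_n)$. By (b), these contribute at least one to $b_n$. Hence $b_n\ge N^+-N^-$, and the right-hand side has mean $Mq$ by stationarity.

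With $\phi(t)=\min(t_+,1)$, the indicators of $A^+$ and $A^-$ are $\prod_i\phi(\Phi(U_i))$ and $\phi(\Phi(D)-m)\prod_i\phi(\Phi(U_i))$. Both are bounded, continuous, increasing functions of counts in subsets of $D$. Under negative association, each of $N^+$ and $N^-$ is thus a sum of indicators with nonpositive covariances, and so has variance at most $Mq^+$. Therefore
\[
\Var(N^+-N^-)\le2\Var N^++2\Var N^-\le4Mq^+,
\]
and Chebyshev's inequality completes the proof.
\end{proof}

\section{Betti numbers of random geometric complexes}\label{sec:betti}

\subsection{Expectations of Betti numbers}

For small radii, each additional point in a connected set costs a factor $r^d$. This makes the error in Lemma~\ref{lem:compare} negligible.

\begin{theorem}[Sparse regime: $r_n\to0$]\label{thm:sparse}
Suppose that there are a positive function $f$, a function $g$ on $\Lambda_p$, and integrable functions $G_m$ on $\Lambda_m$ for $m=p,p+1$, such that
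\begin{align}
\rho^{(m)}(r\y)&\le f(r)G_m(\y) &&\text{for all small $r$, all $\y\in\Lambda_m$ and $m=p,p+1$},\label{eq:dom}\\
\rho^{(p)}(r\y)/f(r)&\to g(\y) &&\text{as $r\to0$, for almost every $\y\in\Lambda_p$}.\label{eq:lim}
\end{align}
Put $a_n=nr_n^{d(p-1)}f(r_n)$. If $r_n\to0$, then
\[
\lim_{n\to\infty}\frac{\E\,\beta_k(K(\Phi_n,r_n))}{a_n}=\mu:=\frac1{p!}\int_{\Lambda_p}\one[K(\y,1)\simeq\Sigma]\,g(\y)\,d\y .
\]
\end{theorem}

\begin{remark}
(1) In \cite[Theorem 4.1]{YA} it is assumed, for every $m$, that $\rho^{(m)}(r\y)=\Theta(f^m(r))$, that $\rho^{(m)}(r\y)/f^m(r)\to g^m_\rho(\y)$, and that $f^{m+1}=O(f^m)$. The upper bound in the first condition is understood to be uniform on $\Lambda_m$, as the use of dominated convergence there requires. These assumptions give \eqref{eq:dom} and \eqref{eq:lim} with $f=f^p$, $g=g^p_\rho$ and constant $G_m$. We use only two joint intensities, and need neither continuity nor the positivity of $\mu$.

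(2) For $k\ge1$, the normalization is $nr_n^{d(k+1)}f^{k+2}(r_n)$ for the \v{C}ech complex and $nr_n^{d(2k+1)}f^{2k+2}(r_n)$ for the Vietoris--Rips complex. The limits are the constants $\tilde\mu_0(\Phi,\tilde\Gamma_{k+2})$ and $\mu_0(\Phi,O_k)$ of \cite{YA}. For $k=0$ we have $f=g=1$, and so $\E b_n/n\to1$. This is the separate statement for $k=0$ in \cite[Theorem 4.1]{YA}, whose general \v{C}ech formula is meant for $k\ge1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $S_n$ and $T_n$ be the counts of Lemma~\ref{lem:compare} for $X=\Phi_n$ and $r=r_n$. By Lemma~\ref{lem:mean} and dominated convergence,
\[
\frac{\E S_n}{a_n}=\frac1{p!}\int_{\Lambda_p}\one[K(\y,1)\simeq\Sigma]\,\frac{\rho^{(p)}(r_n\y)}{f(r_n)}\,w_n(r_n\y)\,d\y\longrightarrow\mu .
\]
By Lemma~\ref{lem:mean} and \eqref{eq:dom}, $\E T_n/a_n\le r_n^d\int G_{p+1}$ for large $n$, and this tends to zero. Finally, $|\E b_n-\E S_n|\le2^{p+1}\E T_n$ by Lemma~\ref{lem:compare}.
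\end{proof}

When the radii have a positive limit, one fixed trap is enough.

\begin{theorem}[Thermodynamic regime: $r_n\to s$]\label{thm:thermo}
Let $r_n\to s\in(0,\infty)$. Suppose that
\begin{equation}\label{eq:comp}
\P\{K(\Phi,s)\text{ has a finite component with }\beta_k\ne0\}>0 .
\end{equation}
Then $\E\,\beta_k(K(\Phi_n,r_n))=\Theta(n)$.
\end{theorem}

\begin{remark}
With $\beta=s^d$, the assumption in \cite[Theorem 4.2]{YA} is the positivity of the constants $\gamma_\beta(\Phi,O_k)$ and $\tilde\gamma_\beta(\Phi,\tilde\Gamma_{k+2})$ (the last index is printed there as $k$). By the definition of Palm measures, each constant is the mean number, per unit volume, of components of $K(\Phi,s)$ isomorphic to $\Sigma$. Its positivity therefore implies \eqref{eq:comp} in degree $k$. It also implies \eqref{eq:comp} in degree $0$, for both complexes, since there any finite component will do.
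\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:thermo}]
For large $n$, every $k$-face is a $(k+1)$-point set connected at radius $2s$. By Lemma~\ref{lem:mean} and the local integrability of $\rho^{(k+1)}$, the expected number of such sets in $\Phi_n$ is $O(n)$. Hence $\E b_n=O(n)$.

For the lower bound we find one trap, valid at all radii near $s$, with $q>0$. Given a rational $\varepsilon\in(0,s)$ and a finite list of rational points $c_1,\dots,c_m$, let $U_i$ be the open $\varepsilon$-ball about $c_i$, and let $D=\bigcup_iB_{c_i}(s+2\varepsilon)$. Call this system \emph{good} if it is a trap at every radius $r$ with $|r-s|<\varepsilon$. Condition (a) holds automatically for these radii, and there are only countably many systems.

Suppose that $\x=(x_1,\dots,x_m)$ spans a component as in \eqref{eq:comp}. By Lemma~\ref{lem:stable} we may assume that $\x$ is stable at $s$. Choose rational $c_i$ with $\|c_i-x_i\|<\varepsilon$. If $\varepsilon$ is small enough, the $U_i$ are disjoint and stability gives (b), so the system is good. By local finiteness, for small $\varepsilon$ all other points of $\Phi$ are farther than $s+3\varepsilon$ from every $x_i$, so the trap is sprung.

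Thus, with positive probability, one of countably many good traps is sprung. Some fixed good trap therefore has $q>0$. For large $n$ it is a trap at radius $r_n$, and $W_n$ contains $M=\Theta(n)$ disjoint translates of its set $D$. Lemma~\ref{lem:trap} gives $\E b_n\ge Mq=\Omega(n)$.
\end{proof}

\subsection{Thresholds for homology groups}

The growth theorems are now proved. To obtain the appearance thresholds as well, it remains to find traps at small radii, which we do by shrinking a fixed one.

\begin{theorem}[Thresholds for both complexes]\label{thm:threshold}
Let $k\ge1$, assume \eqref{eq:dom} and \eqref{eq:lim}, and define $a_n$ and $\mu$ as in Theorem~\ref{thm:sparse}.
\begin{enumerate}
\item[(1)] If $r_n\to0$ and $a_n\to0$, then $b_n=0$ w.h.p.
\item[(2)] Let $\Phi$ be negatively associated, let $\mu>0$, and assume \eqref{eq:comp} for every $s>0$. If $r_n=O(1)$ and $a_n\to\infty$, then $b_n\to\infty$ in probability. In particular, $b_n\ne0$ w.h.p.
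\end{enumerate}
\end{theorem}

We state $r_n\to0$ explicitly in (1) because the assumptions constrain $f$ only near zero. In comparing (2) with \cite[Theorem 4.5(2)]{YA}, the factor printed there as $f^{2k+1}$ should be read as $f^{2k+2}$, as in part (1) of that theorem.

\begin{proof}
Part (1) follows from Theorem~\ref{thm:sparse} and Markov's inequality.

For (2), we may pass to subsequences and assume that $r_n\to s\in[0,\infty)$. By Lemma~\ref{lem:trap}, it suffices to find traps at the radii $r_n$ for which $Mq\to\infty$ and $q^+/q$ stays bounded. If $s>0$, the fixed trap from the proof of Theorem~\ref{thm:thermo} has these properties. So let $s=0$.

The $p$-tuples $\x$ that are stable at $1$ and satisfy $K(\x,1)\simeq\Sigma$ form an open set. This set is a countable union of products of $p$ disjoint open balls of diameter at most $1$. Since $\mu>0$, Lemma~\ref{lem:stable} shows that one of these products satisfies
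\[
I:=\int_{U_1\times\dots\times U_p}g(\bar\x)\,d\x>0 .
\]
The integral is finite because $g\le G_p$. Let $D$ be the union of the balls $B_x(1)$ over $x\in\bigcup_iU_i$. Then $rU_1,\dots,rU_p$ and $rD$ form a trap at radius $r$, for every $r>0$. The graph of $\Sigma$ has diameter $1$ if $K=C$ and $2$ if $K=R$, and in both cases this is at most $p-2$. Hence $D$ has diameter at most $p$.

To estimate $q$ and $q^+$ for this trap, put
\[
\Pi=\prod_{i=1}^p\Phi(rU_i),\qquad N=\Phi(rD),\qquad V=N(N-1)\cdots(N-p).
\]
On $A^+$ we have $\Pi\ge1$. If $N\le p$, then $\Pi$ is the indicator that the trap is sprung. If $N>p$, then $\Pi\le N(N-1)\cdots(N-p+1)\le V$. Consequently
\[
\E\Pi-\E V\le q\le q^+\le\E\Pi .
\]
As $r\to0$, formulas \eqref{eq:campbell}, \eqref{eq:dom} and \eqref{eq:lim} give
\begin{align*}
\E\Pi&=r^{dp}\int_{U_1\times\dots\times U_p}\rho^{(p)}(r\bar\x)\,d\x\sim I\,r^{dp}f(r),\\
\E V&=r^{d(p+1)}\int_{D^{p+1}}\rho^{(p+1)}(r\bar\x)\,d\x=O\bigl(r^{d(p+1)}f(r)\bigr).
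\end{align*}
Thus $q\sim q^+\sim Ir^{dp}f(r)$. The window $W_n$ contains $M=\Theta(n/r_n^d)$ disjoint translates of $r_nD$. So $Mq=\Theta(a_n)\to\infty$ and $q^+/q\to1$, as required.
\end{proof}

\end{document}
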